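\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HHH}{\dot{\mathcal{H}}^{s_c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Blow-up of the critical norm: a short proof]{A short proof of the blow-up of the critical Sobolev norm for nonscattering radial supercritical waves on $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duyckaerts and Roy proved that a radial solution of the focusing or defocusing energy-supercritical wave equation on $\RR^3$ scatters, unless its critical Sobolev norm tends to infinity at the maximal time of existence. We give a short proof of this theorem, based on d'Alembert's formula and a weighted supremum norm. A single rescaling argument, at an almost outermost point where the weighted solution reaches a large threshold, replaces both the profile decomposition and the study of singular stationary solutions.
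\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an energy-supercritical equation, the conservation laws do not control the scale-invariant norm, and many results on large solutions take a bound on this norm as a hypothesis. For radial waves in three dimensions, a bound along one sequence of times is known to be enough \cite{DR}. Our purpose is to prove this fact by elementary means. The equation is
\begin{equation}\label{NLW}
\partial_{tt}w-\Delta w=\iota|w|^{p-1}w,\qquad (t,x)\in I\times\RR^3,
\end{equation}
where $w$ is real-valued, $p>5$ and $\iota\in\{+1,-1\}$. The data $\vec w(0)=(w(0),\partial_tw(0))$ are taken in
\[
\HHH:=\dot H^{s_c}(\RR^3)\times\dot H^{s_c-1}(\RR^3),\qquad s_c=\frac32-\frac2{p-1},
\]
whose norm is invariant under the scaling $w\mapsto\lambda^{\frac2{p-1}}w(\lambda t,\lambda x)$ of the equation. Such data give rise to a unique solution, with $\vec w$ continuous in $\HHH$, on a maximal interval $(T_-(w),T_+(w))$. We say that $w$ \emph{scatters forward in time} if $T_+(w)=+\infty$ and $\|\vec w(t)-\vec w_L(t)\|_{\HHH}\to0$ as $t\to+\infty$, for some solution $w_L$ of the free wave equation.

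Scattering for radial solutions that stay bounded in $\HHH$ is due to Kenig and Merle \cite{KM} when $\iota=-1$, and to Duyckaerts, Kenig and Merle \cite{DKM14} when $\iota=+1$. See \cite{KV} for nonradial defocusing solutions. Duyckaerts and Roy strengthened the radial results as follows.

\begin{thm}[\cite{DR}]\label{T:main}
Let $p>5$, $\iota=\pm1$, and let $w$ be a solution of \eqref{NLW} with radial data in $\HHH$. Then one of the following holds:
\begin{itemize}
\item $\displaystyle\lim_{t\to T_+(w)}\|\vec w(t)\|_{\HHH}=+\infty$;
\item $T_+(w)=+\infty$ and $w$ scatters forward in time.
\end{itemize}
By time reversal, the same alternative holds at $T_-(w)$.
\end{thm}

Duyckaerts and Yang \cite{DY} later proved the same dichotomy in a weighted $L^m$-based space, for all $p>3$ with $p\ne5$; we do not reprove that extension. Results of the same kind are known for nonlinear Schr\"odinger equations \cite{MR} and for the Navier--Stokes system \cite{Se}.

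To our knowledge, \cite{DR} and \cite{DY} contain the only proofs of Theorem \ref{T:main}. Both follow the channel of energy method of \cite{DKM11,DKM13}. A bounded sequence $\vec w(t_n)$ is decomposed into profiles, and one looks for a profile that carries energy outside a wave cone. The obstruction is a family of singular stationary solutions. These have to be constructed, and the profiles that agree with one of them for large $r$ are handled by a linearization and by repeated changes of the sequence of times.

\medskip

We keep the principle behind these proofs, that a solution without radiation is stationary. However, we measure $w$ only by its \emph{amplitude} $r^{2/(p-1)}|w(t,r)|$. At the times $t_n$, the amplitude is at most some constant $A$. Suppose that it exceeds a level $M>A$ somewhere in the exterior cone $\{r>|t-t_n|\}$, and rescale at an almost outermost point where it equals $M$. Further out the amplitude is at most $M$, and this gives compactness by Ascoli's theorem, with no need for smallness. The incoming and outgoing radiation of $w$ are two fixed functions, so they disappear under the rescaling. The limit is therefore independent of time. This is absurd, since its amplitude is at most $A$ at time $0$ and equals $M$ at some point.

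The amplitude is thus bounded in the whole exterior cone, and we may repeat the same rescaling at any point of this cone. The limit is now a stationary solution on all of $\{r>0\}$, which vanishes by Pohozaev's identity. So the amplitude is in fact small, and the local theory concludes. Taking the threshold $M$ large, rather than small, is what removes the singular stationary solutions from the argument. The cases $T_+<\infty$ and $T_+=\infty$ are treated together, apart from one short lemma.

Several ingredients come from earlier work. The $L^m$ bound on the derivatives of $rw$ and the use of characteristics go back to \cite{KM}, and this $L^m$ norm is the generalized energy of \cite{DR}. Weighted $L^\infty$ estimates for the Duhamel term originate with John \cite{Jo}; see Pecher \cite{Pe} for scale-invariant versions. The space-time estimate \eqref{maximal} is a special case of an inequality in \cite{DY}. Proposition \ref{P:rigid} is a variant of the rigidity results of \cite{DKM13,DKM14,DR} and of Shen \cite{Sh}, who also uses the integral identities \eqref{rays}. We prove it by estimating $\partial_tU$ directly instead of comparing $U$ with a stationary solution. Finally, rescaling at an extremal point in order to apply a Liouville theorem is the method of Gidas and Spruck \cite{GS}. All these ingredients are proved below in the form we need. Apart from textbook analysis, we quote only the local Cauchy theory.

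Section \ref{S:prelim} collects the preliminary estimates. Section \ref{S:rigid} shows that nonradiative solutions are stationary. Theorem \ref{T:main} is proved in Section \ref{S:proof}.

\subsection*{Notation}
We set
\[
m=\frac{p-1}2>2,\qquad \gamma=\frac1m,\qquad \beta=1-\gamma,
\]
and write $\|\cdot\|_m$ for the norm of $L^m(\RR)$. We denote by $S(t)(w_0,w_1)$ the free wave on $\RR^3$ with data $(w_0,w_1)$. Points of the half-plane $\RR\times[0,\infty)$ are written $P=(t,r)$, and $|P-P'|=|t-t'|+|r-r'|$. The exterior cones are
\[
\Gamma_R(\tau)=\{(t,r):r>R+|t-\tau|\},\qquad \Gamma_R=\Gamma_R(0).
\]
For a function $v(t,r)$ and $r>0$, we define the amplitude $[v]$ and the nonlinearity $f(v)$ by
\[
[v]=r^{-\beta}|v|,\qquad f(v)=\iota r^{1-p}|v|^{p-1}v,\qquad\text{so that}\quad |f(v)|=r^{-1-\gamma}[v]^p.
\]
If $w$ is a radial solution of \eqref{NLW}, then $u=rw$ solves $\partial_{tt}u-\partial_{rr}u=f(u)$, and $[u]=r^{2/(p-1)}|w|$.

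\section{Preliminaries}\label{S:prelim}

\subsection{Local well-posedness}
The next statement combines the local existence theorem, the finite time blow-up criterion and the scattering criterion of \cite[Section 2]{KM}. These hold for both signs of $\iota$.

\begin{prop}\label{P:local}
For every $A>0$ there exists $\delta(A)>0$ with the following property. Let $w$ be a solution of \eqref{NLW} and $\tau\in(T_-(w),T_+(w))$. If
\[
\|\vec w(\tau)\|_{\HHH}\le A\quad\text{and}\quad \|S(t-\tau)\vec w(\tau)\|_{L^{4m}([\tau,T_+(w))\times\RR^3)}<\delta(A),
\]
then $T_+(w)=+\infty$ and $w$ scatters forward in time.
\end{prop}

\subsection{Linear estimates on the half-line}
For $g\in L^m(\RR)$ and $\tau\in\RR$, define
\[
Lg(t,r)=\frac12\int_{t-r}^{t+r}g(s)\,ds,\qquad D_\tau G(t,r)=\frac12\iint_{\Delta_\tau(t,r)}G(s,\rho)\,ds\,d\rho,
\]
where
\[
\Delta_\tau(t,r)=\Big\{(s,\rho): s\text{ lies between }\tau\text{ and }t,\ \ \big|r-|t-s|\big|\le\rho\le r+|t-s|\Big\}.
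\]
These are d'Alembert's formulas for $\partial_{tt}-\partial_{rr}$ with a Dirichlet condition at $r=0$: $Lg$ is a free wave, and $D_\tau G$ is the solution with source $G$ and zero data at time $\tau$. If $P\in\Gamma_R(\tau)$ with $R\ge0$, then $\Delta_\tau(P)$ is a compact triangle contained in $\Gamma_R(\tau)$, with apex $P$ and base on $\{t=\tau\}$. We also set
\[
I^\pm G(t,r)=\int_0^\infty G(t\pm s,r+s)\,ds.
\]
If $(t,r)\in\Gamma_R(\tau)$, both half-lines of integration stay in $\Gamma_R(\tau)$.

\begin{lem}\label{L:free}
Let $g\in L^m(\RR)$.
\begin{enumerate}
\item[(a)] We have $|Lg(P)-Lg(P')|\le\|g\|_m|P-P'|^\beta$, and $[Lg]\le\|g\|_m$. If $g_n\rightharpoonup g$ weakly in $L^m$, then $Lg_n\to Lg$ locally uniformly.
\item[(b)] $[Lg](P)\to0$ as $P$ leaves every compact subset of $\RR\times(0,\infty)$.
\item[(c)] We have
\begin{equation}\label{maximal}
\int_\RR\int_0^\infty\big|r^{-1}Lg(t,r)\big|^{2m}\,dr\,dt\le C\|g\|_m^{2m}.
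\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The first bound in (a) is H\"older's inequality, and the second is the case $P'=(t,0)$. Weak convergence gives pointwise convergence of $Lg_n$, and equicontinuity makes it locally uniform.

By (a) and density, it is enough to prove (b) for bounded, compactly supported $g$. In that case $[Lg]\le C_g\min(r^\gamma,r^{-\beta})$, and $Lg$ vanishes when $|t|-r$ is large.

Finally, $r^{-1}Lg(t,r)$ is the mean of $g$ over $[t-r,t+r]$. Hence
\[
|r^{-1}Lg(t,r)|^2\le\mathcal Mg(t-r)\,\mathcal Mg(t+r),
\]
where $\mathcal M$ is the uncentered Hardy--Littlewood maximal operator. Raise this to the power $m$, integrate in the variables $t\pm r$, and use the boundedness of $\mathcal M$ on $L^m$.
\end{proof}

\begin{lem}\label{L:duhamel}
There is a constant $C_0=C_0(p)$ such that the following holds whenever $|G|\le Kr^{-1-\gamma}$.
\begin{enumerate}
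\item[(a)] We have $|D_\tau G(P)-D_\tau G(P')|\le C_0K|P-P'|^\beta$. In particular,
\begin{equation}\label{john}
[D_\tau G](t,r)\le C_0K\min\big(1,|t-\tau|/r\big)^\beta.
\end{equation}
\item[(b)] If $G=0$ for $t<\tau$, then $(\partial_r+\partial_t)D_\tau G=I^-G$. If $G=0$ for $t>\tau$, then $(\partial_r-\partial_t)D_\tau G=I^+G$. Both identities hold in the sense of distributions on $\{r>0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By time reversal, and because $D_\tau G=0$ on $\{t=\tau\}$, it suffices to consider points with $t\ge\tau$. For fixed $\rho$, the section $\{s:(s,\rho)\in\Delta_\tau(t,r)\}$ is
\begin{equation}\label{section}
\big[t-r-\rho,\ t-|r-\rho|\big]\cap[\tau,\infty),\quad\text{of length at most }2\min(r,\rho).
\end{equation}
When $(t,r)$ moves by a distance $d$, each endpoint moves by at most $d$. The two sections therefore differ by a set of measure at most $\min(2d,4\rho)$, and $D_\tau G$ changes by at most
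\[
K\int_0^\infty\min(d,2\rho)\,\rho^{-1-\gamma}\,d\rho=C_0Kd^\beta.
\]
The integral converges because $0<\gamma<1$. Since $D_\tau G$ vanishes on $\{r=0\}$ and on $\{t=\tau\}$, \eqref{john} follows.

If $G=0$ for $t<\tau$, Fubini's theorem gives, with $x=t-r$ and $y=t+r$,
\[
D_\tau G=\frac12\int_x^y\int_{(y'-x)/2}^\infty G(y'-\rho,\rho)\,d\rho\,dy'.
\]
Applying $\partial_r+\partial_t=2\partial_y$ gives the first identity in (b). The second follows by time reversal.
\end{proof}

\subsection{Reduction to the half-line}
Let $w$ be a radial solution of \eqref{NLW}, let $u=rw$, and extend $u$ as an odd function of $r$. For $\tau$ in the interval of existence, define $g_\tau$ by
\[
g_\tau(\tau+r)=(\partial_ru+\partial_tu)(\tau,r),\qquad r\in\RR.
\]
By the formula for the Fourier transform of a radial function, $\varphi\mapsto r\varphi$ is a multiple of an isometry from radial $\dot H^s(\RR^3)$ to odd $\dot H^s(\RR)$. Since $s_c-1=\frac12-\frac1m$, the Sobolev embedding $\dot H^{s_c-1}(\RR)\subset L^m(\RR)$ gives
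\begin{equation}\label{embed}
\|g_\tau\|_m\le C\|\vec w(\tau)\|_{\HHH},
\end{equation}
and shows that $\tau\mapsto g_\tau$ is continuous in $L^m$. The free wave $Lg_\tau$ has the same Cauchy data as $u$ at time $\tau$, that is, $Lg_\tau=r\,S(t-\tau)\vec w(\tau)$. By Lemma \ref{L:free}, $u$ is therefore continuous, and
\begin{equation}\label{strauss}
[u](\tau,r)\le\|g_\tau\|_m.
\end{equation}
In particular $[u]$ is bounded on compact time intervals, so Lemma \ref{L:duhamel} applies to $f(u)$ there. Duhamel's formula for $w$ becomes
\begin{equation}\label{duhamel}
u=Lg_\tau+D_\tau f(u).
\end{equation}

We will also use a truncated form of \eqref{duhamel}. For $0\le b<T_+(w)$, let $\tilde u_b$ be equal to $Lg_0$ for $t\le0$, to $u$ for $0\le t\le b$, and to $Lg_b$ for $t\ge b$. This function solves the linear equation with source $F_b:=\one_{[0,b]}(t)f(u)$. Hence, on the whole half-plane,
\begin{equation}\label{window}
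\tilde u_b=Lg_\tau+D_\tau F_b\qquad\text{for every }\tau\in[0,b].
\end{equation}

\subsection{A continuity argument}
Fix $\eps_0>0$ such that $C_0(2\eps_0)^p<\eps_0$.

\begin{lem}\label{L:boot}
Let $P\in\Gamma_0(\tau)$ and $\Delta=\Delta_\tau(P)$. Let $v\in C(\Delta)$ satisfy $v=Lg+D_\tau f(v)$ on $\Delta$, where $g\in L^m$. Assume that $[Lg]\le B$ on $\Delta$, with $B>0$, and that
\[
C_0\kappa(2B)^p<B,\qquad\text{where }\kappa=\max_{(t,r)\in\Delta}\min\big(1,|t-\tau|/r\big)^\beta.
\]
Then $[v]\le2B$ on $\Delta$. The condition on $\kappa$ holds automatically if $B\le\eps_0$.
\end{lem}

\begin{proof}
Let $N(\theta)$ be the maximum of $[v]$ on $\Delta\cap\{|t-\tau|\le\theta\}$. Then $N$ is continuous and $N(0)\le B$. By \eqref{john}, $N\le B+C_0\kappa N^p$. Hence $N$ never takes the value $2B$.
\end{proof}

Suppose that $v$ is continuous and satisfies $v=Lg+D_\tau f(v)$ at the points of $\Gamma_R(\tau)$ whose time lies in some interval containing $\tau$. On $\Delta_\tau(t,r)$ we have $\rho\ge r-|t-\tau|$. So Lemmas \ref{L:free}(b) and \ref{L:boot} give, uniformly on that set,
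\begin{equation}\label{far}
[v](t,r)\longrightarrow0\quad\text{as }r-|t-\tau|\to\infty.
\end{equation}

\subsection{Stationary solutions}
The following lemma is Pohozaev's identity in Emden--Fowler variables. It is the step that fails when $p=5$.

\begin{lem}\label{L:ode}
Let $Z\in C^2((0,\infty))$ solve $-Z''=f(Z)$. If $r^{-\beta}Z(r)\to0$ as $r\to0$ and as $r\to\infty$, then $Z=0$.
\end{lem}

\begin{proof}
The function $z(s)=e^{-\beta s}Z(e^s)$ tends to $0$ as $s\to\pm\infty$, and
\[
z''+(2\beta-1)z'-\beta\gamma z+\iota|z|^{p-1}z=0.
\]
Therefore $H=\frac12(z')^2-\frac12\beta\gamma z^2+\frac{\iota}{p+1}|z|^{p+1}$ satisfies $H'=-(2\beta-1)(z')^2$, where $2\beta-1=\frac{p-5}{p-1}>0$. By the mean value theorem, $z'$ tends to $0$ along a sequence going to $+\infty$ and along a sequence going to $-\infty$. So does $H$. Being monotone, $H$ vanishes identically. Hence $z'=0$, and $z=0$.
\end{proof}

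\section{Nonradiative solutions}\label{S:rigid}

\subsection{Result}
\begin{definition}\label{D:nonrad}
Let $R\ge0$ and $h\in L^m(\RR)$. A function $U\in C(\Gamma_R)$ is a \emph{nonradiative solution with free part $Lh$} if $[U]$ is bounded and, in $\Gamma_R$,
\begin{gather}
U=Lh+D_0f(U),\label{limiteq}\\
(\partial_r\mp\partial_t)U=I^\pm f(U)\quad\text{in the sense of distributions.}\label{rays}
\end{gather}
\end{definition}

The identities \eqref{rays} say that $(\partial_r\mp\partial_t)U$ vanishes at the far end of each characteristic along which it is transported. No smallness is assumed.

\begin{prop}\label{P:rigid}
If $U$ is as in Definition \ref{D:nonrad}, then $U(t,r)=Lh(0,r)$ for all $(t,r)\in\Gamma_R$. If $R=0$, then $U=0$.
\end{prop}

\subsection{Proof of the rigidity property}
Since $f(U)$ is continuous and $|f(U)|\le Cr^{-1-\gamma}$, the right-hand sides of \eqref{rays} are continuous and $O(r^{-\gamma})$. Thus $U\in C^1(\Gamma_R)$. For $\sigma>R$, define the nonincreasing functions
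\[
\omega(\sigma)=\sup_{\Gamma_\sigma}|\partial_tU|,\qquad\psi(\sigma)=p\sup_{\Gamma_\sigma}\,[U]^{p-1}.
\]
Then $\omega(\sigma)\le C\sigma^{-\gamma}$. By \eqref{limiteq} and \eqref{far}, $\psi(\sigma)\to0$ as $\sigma\to\infty$.

Subtracting the two identities \eqref{rays} gives
\[
2\partial_tU(t,r)=I^-f(U)-I^+f(U)=-\int_r^\infty\int_{|s-t|\le\rho-r}\partial_s\big(f(U)\big)(s,\rho)\,ds\,d\rho.
\]
Here $|\partial_s(f(U))|=p\rho^{-2}[U]^{p-1}|\partial_sU|$. If $(t,r)\in\Gamma_\sigma$, the domain of integration lies in $\Gamma_\sigma$. On each of the halves $\{s>0\}$ and $\{s<0\}$ of $\Gamma_\sigma$, use the variables $\nu=\rho-|s|$ and $\rho$. We obtain
\[
\omega(\sigma)\le\int_\sigma^\infty\psi(\nu)\omega(\nu)\int_\nu^\infty\frac{d\rho}{\rho^2}\,d\nu=\int_\sigma^\infty\psi(\nu)\omega(\nu)\frac{d\nu}\nu.
\]
For $N>\sigma$, the part of the last integral with $\nu>N$ is at most $CN^{-\gamma}$. Gronwall's lemma on $[\sigma,N]$ then gives
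\[
\omega(\sigma)\le CN^{-\gamma}\exp\Big(\int_\sigma^N\psi(\nu)\frac{d\nu}\nu\Big)=N^{-\gamma+o(1)}\qquad\text{as }N\to\infty.
\]
Hence $\omega(\sigma)=0$ for every $\sigma>R$. So $U$ is independent of $t$, and $U(t,r)=Z(r):=Lh(0,r)$ by \eqref{limiteq}.

Now \eqref{rays} reads $Z'(r)=\int_r^\infty f(Z)\,d\rho$, so $-Z''=f(Z)$ for $r>R$. If $R=0$, Lemmas \ref{L:free}(b) and \ref{L:ode} give $Z=0$.\qed

\section{Proof of the theorem}\label{S:proof}

\subsection{Outline of the proof}
Let $w$ be a radial solution for which the first alternative of Theorem \ref{T:main} fails. Put $u=rw$ and $T=T_+(w)\in(0,+\infty]$. By \eqref{embed}, there are $A>0$ and an increasing sequence $t_n\to T$ in $(0,T)$ such that
\[
\|\vec w(t_n)\|_{\HHH}\le A,\qquad\|g_{t_n}\|_m\le A.
\]
After extraction, $g_{t_n}$ converges weakly in $L^m$ to some $g_+$. We also set $g_-=g_0$. These two fixed functions play the role of the outgoing and the incoming radiation of $u$. Define
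\[
E_n=\Gamma_0(t_n)\cap\{0\le t<T\},\qquad\mu_n(r)=\sup\big\{[u](t,r):(t,r)\in E_n\big\},
\]
where the supremum is taken over $t$. We call a sequence of scales $\lambda_n>0$ \emph{admissible} if $T=+\infty$ or $\lambda_n\to0$. Thus every sequence is admissible in the global case.

The theorem follows from the smallness of the amplitude in $E_n$.

\begin{prop}\label{P:small}
There exists $M$ such that $[u]\le M$ on $E_n$ for all large $n$. Moreover, $\mu_n(\lambda_n)\to0$ for every admissible sequence $(\lambda_n)$.
\end{prop}

Both assertions of Proposition \ref{P:small} come from the next proposition, in which $n$ may range over any infinite set of indices.

\begin{prop}\label{P:limit}
Let $M>0$, $R_n\ge0$ and $P_n=(s_n,\lambda_n)\in E_n$. Assume that $(\lambda_n)$ is admissible, that
\begin{equation}\label{outer}
\lambda_n-|s_n-t_n|\ge\big(1-\tfrac1n\big)R_n,
\end{equation}
and that $[u]\le M$ on the set
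\[
\Omega_n:=\big(E_n\cap\Gamma_{R_n}(t_n)\big)\cup\Delta_{t_n}(P_n).
\]
Then $\limsup_n\,[u](P_n)\le A$. If $R_n=0$ for all $n$, then $[u](P_n)\to0$.
\end{prop}

We deduce Theorem \ref{T:main} from Proposition \ref{P:small} in Subsection \ref{SS:scat}. Proposition \ref{P:limit} is proved in Subsection \ref{SS:limit}, and Proposition \ref{P:small} in Subsection \ref{SS:small}.

\subsection{Scattering}\label{SS:scat}
Assume Proposition \ref{P:small}. Let $d_n=\sqrt{T-t_n}$ if $T<\infty$, and $d_n=+\infty$ otherwise.

\medskip
\noindent\emph{Step 1. The free wave issued from time $t_n$ has small amplitude.}
We claim that
\[
\eta_n:=\sup\big\{[Lg_{t_n}](t,r):t_n\le t<T,\ 0<r<d_n\big\}\longrightarrow0.
\]
Take any points $Q_n=(s_n,\lambda_n)$ with $t_n\le s_n<T$ and $0<\lambda_n<d_n$. The sequence $(\lambda_n)$ is admissible.

If $\lambda_n>s_n-t_n$, then $\Delta_{t_n}(Q_n)\subset E_n$, and \eqref{duhamel} gives
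\[
Lg_{t_n}(Q_n)=u(Q_n)-D_{t_n}f(u)(Q_n).
\]
If $\lambda_n\le s_n-t_n$, then \eqref{window}, with $b=t_n$ and $\tau=0$, gives
\[
Lg_{t_n}(Q_n)=Lg_-(Q_n)+D_0F_{t_n}(Q_n).
\]
In this case, the points $(s,\rho)\in\Delta_0(Q_n)$ with $s\le t_n$ satisfy $\rho\ge s_n-s-\lambda_n\ge t_n-s$.

So in both cases the Duhamel term involves $f(u)$ only on $E_n$, up to a null set. By \eqref{section} and the substitution $\rho=\lambda_n\sigma$,
\[
[Lg_{t_n}](Q_n)\le\mu_n(\lambda_n)+[Lg_-](Q_n)+\int_0^\infty\min(1,\sigma)\,\sigma^{-1-\gamma}\mu_n(\lambda_n\sigma)^p\,d\sigma.
\]
The first and third terms tend to $0$ by Proposition \ref{P:small} and dominated convergence. The second tends to $0$ by Lemma \ref{L:free}(b), because $s_n\to\infty$ or $\lambda_n\to0$. This proves the claim.

\medskip
\noindent\emph{Step 2. Conclusion.}
Let $z_n=S(t-t_n)\vec w(t_n)=r^{-1}Lg_{t_n}$. Since $m\gamma=1$,
\[
r^2|z_n|^{4m}=[Lg_{t_n}]^{2m}|z_n|^{2m}=r^{-2}[Lg_{t_n}]^{4m}.
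\]
For $r<d_n$ we use the middle expression and \eqref{maximal}. For $r\ge d_n$ we use the last expression and $[Lg_{t_n}]\le A$. This gives
\[
\int_{t_n}^T\int_0^\infty|z_n|^{4m}r^2\,dr\,dt\le C\eta_n^{2m}A^{2m}+A^{4m}\sqrt{T-t_n},
\]
where the last term is absent if $T=+\infty$. The right-hand side tends to $0$. By Proposition \ref{P:local}, applied with $\tau=t_n$ for a large $n$, we have $T=+\infty$ and $w$ scatters forward in time.\qed

\subsection{Rescaled limits are stationary}\label{SS:limit}
We prove Proposition \ref{P:limit}. It is enough to show that every subsequence has a further subsequence along which the conclusion holds.

\medskip
\noindent\emph{Step 1. Extension to the half-plane.}
Let $G_n$ be equal to $f(u)$ on $\Omega_n$ and to $0$ elsewhere, so that $|G_n|\le M^pr^{-1-\gamma}$. Define, on $\RR\times[0,\infty)$,
\[
v_n=Lg_{t_n}+D_{t_n}G_n.
\]
If $P\in\Omega_n$, then $\Delta_{t_n}(P)\subset\Omega_n$. Hence $v_n=u$ on $\Omega_n$, by \eqref{duhamel}. We claim that, in the full cone $\mathcal C_n:=\Gamma_{R_n}(t_n)$,
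\begin{gather}
v_n=Lg_-\ \text{ for }t\le0,\qquad v_n=Lg_+\ \text{ for }t\ge T,\label{ends}\\
(\partial_r\mp\partial_t)(v_n-Lg_\pm)=I^\pm G_n.\label{raysn}
\end{gather}

Fix $n$ and let $k\ge n$ tend to infinity. By \eqref{window}, $\tilde u_{t_k}=Lg_{t_n}+D_{t_n}F_{t_k}$. In $\mathcal C_n$ we have $F_{t_k}=\one_{[0,t_k]}G_n$. Moreover, at a point of $\mathcal C_n$, the operators $D_{t_n}$ and $I^\pm$ use only values taken in $\mathcal C_n$. By dominated convergence,
\[
\tilde u_{t_k}\to v_n\quad\text{and}\quad I^\pm F_{t_k}\to I^\pm G_n
\]
pointwise and locally boundedly in $\mathcal C_n$. Also $Lg_{t_k}\to Lg_+$ locally uniformly, by Lemma \ref{L:free}(a). The definition of $\tilde u_{t_k}$ now gives \eqref{ends}. Next, \eqref{window} with $\tau=0$ and with $\tau=t_k$, together with Lemma \ref{L:duhamel}(b), gives
\[
(\partial_r+\partial_t)(\tilde u_{t_k}-Lg_-)=I^-F_{t_k},\qquad(\partial_r-\partial_t)(\tilde u_{t_k}-Lg_{t_k})=I^+F_{t_k}.
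\]
Passing to the limit in the sense of distributions proves \eqref{raysn}.

\medskip
\noindent\emph{Step 2. Compactness.}
Let $\Phi_n(t,r)=(t_n+\lambda_nt,\lambda_nr)$, and set
\[
V_n=\lambda_n^{-\beta}v_n\circ\Phi_n,\qquad H_n=\lambda_n^{1+\gamma}G_n\circ\Phi_n,\qquad h_n(s)=\lambda_n^\gamma g_{t_n}(t_n+\lambda_ns).
\]
Then
\begin{equation}\label{scaled}
V_n=Lh_n+D_0H_n,\qquad\|h_n\|_m\le A,\qquad|H_n|\le M^pr^{-1-\gamma}.
\end{equation}
By Lemmas \ref{L:free}(a) and \ref{L:duhamel}(a), the $V_n$ are uniformly $\beta$-H\"older continuous on the closed half-plane, and they vanish at $r=0$. After extraction, $V_n\to U$ locally uniformly on $\RR\times[0,\infty)$, with $[U]$ bounded, and $h_n\rightharpoonup h$ weakly in $L^m$, with $\|h\|_m\le A$. By \eqref{outer}, we may also assume that
\[
\frac{R_n}{\lambda_n}\to R,\qquad\frac{s_n-t_n}{\lambda_n}\to s_*,\qquad\text{with }R+|s_*|\le1.
\]
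Thus $(s_*,1)\in\overline{\Gamma_R}$. Since $v_n(P_n)=u(P_n)$,
\begin{equation}\label{value}
[u](P_n)=\Big|V_n\Big(\frac{s_n-t_n}{\lambda_n},1\Big)\Big|\longrightarrow|U(s_*,1)|.
\end{equation}

\medskip
\noindent\emph{Step 3. The limit is nonradiative.}
Let $Y_n^\pm=\lambda_n^{-\beta}(Lg_\pm)\circ\Phi_n$, so that $[Y_n^\pm]=[Lg_\pm]\circ\Phi_n$. Fix $P\in\RR\times(0,\infty)$. Since $t_n\to\infty$ or $\lambda_n\to0$, the points $\Phi_n(P)$ leave every compact subset of $\RR\times(0,\infty)$. By Lemma \ref{L:free}, $Y_n^\pm\to0$ pointwise and locally boundedly.

Now let $P\in\Gamma_R$. For large $n$ we have $\Phi_n(P)\in\mathcal C_n$. If the time coordinate of $\Phi_n(P)$ lies in $[0,T)$, then $\Phi_n(P)\in\Omega_n$ and $H_n(P)=f(V_n)(P)$. Otherwise $H_n(P)=0$, and by \eqref{ends}, $V_n(P)$ equals $Y_n^-(P)$ or $Y_n^+(P)$. In all cases $H_n(P)-f(V_n)(P)\to0$. Hence
\[
H_n\to f(U)\quad\text{pointwise in }\Gamma_R.
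\]
The bound on $H_n$ in \eqref{scaled} allows us to pass to the limit, by dominated convergence, in $V_n=Lh_n+D_0H_n$ and in the rescaled form of \eqref{raysn},
\[
(\partial_r\mp\partial_t)(V_n-Y_n^\pm)=I^\pm H_n.
\]
We obtain \eqref{limiteq} and \eqref{rays} in $\Gamma_R$.

By Proposition \ref{P:rigid} and continuity, $U(t,r)=Lh(0,r)$ on $\overline{\Gamma_R}$. Therefore $|U(s_*,1)|\le\|h\|_m\le A$. If all the $R_n$ vanish, then $R=0$, so $U(s_*,1)=0$. In view of \eqref{value}, the proof is complete.\qed

\subsection{Smallness in the exterior cones}\label{SS:small}
When $T$ is finite, the following lemma will show that the scales we select are admissible.

\begin{lem}\label{L:finite}
If $T<\infty$, then $M_0:=\sup\{[u](t,r):0\le t<T,\ r\ge T-t\}$ is finite.
\end{lem}

\begin{proof}
By Lemma \ref{L:free}(b), there is $a>0$ such that $[Lg_+]\le\eps_0/2$ for $r\le2a$. Choose $\theta>0$ so small that $\theta<\min(T,a/2)$ and $C_0(2\theta/a)^\beta(2A)^p<A$. By \eqref{strauss}, $[u]$ is bounded for $0\le t\le T-\theta$. By continuity, it remains to bound $[u](P)$ when $P=(t,r)$ satisfies $0<T-t<\min(\theta,r)$.

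For large $k$, the triangle $\Delta_{t_k}(P)$ lies in the compact triangle $\Delta_T(P)$, on which $0<r-(T-t)\le\rho\le2r$. We apply Lemma \ref{L:boot} to the identity $u=Lg_{t_k}+D_{t_k}f(u)$ on $\Delta_{t_k}(P)$.

If $r\le a$, then $[Lg_{t_k}]\le\eps_0$ on $\Delta_T(P)$ for large $k$, because $Lg_{t_k}\to Lg_+$ uniformly there. Hence $[u](P)\le2\eps_0$.

If $r>a$, then $\kappa\le(2\theta/a)^\beta$ and $[Lg_{t_k}]\le A$. Hence $[u](P)\le2A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:small}]
Set $M_0=0$ if $T=+\infty$, and fix $M>\max(A,M_0)$.

\medskip
\noindent\emph{Step 1. Boundedness.}
Suppose that $\sup_{E_n}[u]>M$ for infinitely many $n$. For these $n$, let
\[
R_n=\sup\big\{r-|t-t_n|:(t,r)\in E_n,\ [u](t,r)>M\big\}.
\]
Then $R_n>0$, and $R_n<\infty$ by \eqref{duhamel} and \eqref{far}. By definition, $[u]\le M$ on $E_n\cap\Gamma_{R_n}(t_n)$.

Choose $Q_n\in E_n$ at which $[u]>M$ and $r-|t-t_n|\ge(1-\frac1n)R_n$. Among the points of the compact triangle $\Delta_{t_n}(Q_n)$ where $[u]\ge M$, let $P_n=(s_n,\lambda_n)$ be one that minimizes $|s_n-t_n|$. On the base of the triangle, $[u]\le A<M$ by \eqref{strauss}. Therefore
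\[
[u](P_n)=M\qquad\text{and}\qquad[u]\le M\ \text{ on }\Delta_{t_n}(P_n).
\]
Moreover \eqref{outer} holds, because $r-|t-t_n|$ takes its minimum over $\Delta_{t_n}(Q_n)$ at $Q_n$.

We check that $(\lambda_n)$ is admissible. Assume $T<\infty$. Since $M>M_0$ and $P_n\in E_n$,
\[
t_n-s_n<\lambda_n<T-s_n.
\]
If a subsequence of $(\lambda_n)$ converged to some $\lambda\in(0,T]$, the corresponding points $P_n$ would converge to $(T-\lambda,\lambda)$. By continuity, $[u](T-\lambda,\lambda)=M>M_0$, which contradicts the definition of $M_0$. Hence $\lambda_n\to0$.

Proposition \ref{P:limit} now gives $M\le A$, a contradiction. Thus $[u]\le M$ on $E_n$ for all large $n$.

\medskip
\noindent\emph{Step 2. Smallness.}
Let $(\lambda_n)$ be admissible. For large $n$, choose $P_n=(s_n,\lambda_n)\in E_n$ with $[u](P_n)\ge\frac12\mu_n(\lambda_n)$. By Step 1, Proposition \ref{P:limit} applies with $R_n=0$ and $\Omega_n=E_n$. It gives $[u](P_n)\to0$, and so $\mu_n(\lambda_n)\to0$.
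\end{proof}

This completes the proof of Theorem \ref{T:main}.

\end{document}
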